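# A short proof of weak convergence for the jump chain and mutation counts of the Kingman coalescent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favero and Hult showed that, in the Kingman coalescent conditioned on the types of a large sample, the scaled numbers of lineages converge to a straight line and the numbers of mutations converge to independent Poisson processes. We give an elementary proof that treats all irreducible mutation matrices at once. It rests on one estimate, obtained from the Cauchy–Schwarz inequality and the fact that transition probabilities sum to one, which controls the unknown backwards transition probabilities on the whole state space. The proof also covers types of vanishing frequency, provided their counts tend to infinity.

## 1 Introduction

The ancestry of a sample from a neutral population is described by the Kingman coalescent [7]. Once the genetic types in the sample are given, the numbers of ancestral lineages of each type form a Markov chain running backwards in time. Importance sampling methods for likelihood inference are built on approximations of this chain [2, 11]. Its transition probabilities are explicit under parent independent mutation, but in general they involve ratios of unknown sampling probabilities.

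Favero and Hult [4, Theorem 2.1] found the large-sample limit of this chain, jointly with its mutation counts. They first treat parent independent mutation, by proving convergence of generators and semigroups on a remetrised and compactified state space. They then reach the general case by a change of measure. This second stage needs the asymptotics of the sampling probabilities from [3], which rely on a local limit theorem and on the smoothness of the stationary Wright–Fisher density [10]. Favero and Koskela [5] extend the theorem to cost functionals by the same two-stage method.

The proof given here uses none of these ingredients. Its main step, Lemma 3.1, shows that with $N$ lineages the coalescence probabilities and the conditional sampling probabilities both lie within $O(N^{-1/2})$ of the current type frequencies. The bound is uniform over all configurations and all mutation matrices. The closest earlier result is [3, Section 5], which derives the corresponding limits away from the boundary, without a rate, from the stationary density. We have not found the uniform estimate in the literature.

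The remaining steps use standard ideas, which we carry out in full. One is the martingale method for fluid limits, see e.g. [1]. The other is Poisson approximation through conditional probabilities, due to Freedman [6] and Serfling [9].

Section 2 states the theorem, Section 3 proves the uniform estimate, and Section 4 deduces the convergence.

## 2 Outline and main result

Write $\mathbb N=\{0,1,\dots\}$, let $\|\cdot\|$ be the $\ell^1$-norm, and let $\mathbf e_j$ and $\mathbf e_{ij}$ be the unit vectors and unit matrices. Fix a number of types $d$, a mutation rate $\theta>0$ and an irreducible stochastic matrix $P=(P_{ij})_{i,j=1}^d$. Let $\mathbf W$ be a random probability vector with the stationary law of the corresponding Wright–Fisher diffusion. For $\mathbf h\in\mathbb N^d$, set

$$
q(\mathbf h)=\mathbb E\Big[\prod_{i=1}^d W_i^{h_i}\Big],\qquad \pi(j\mid \mathbf h)=\frac{q(\mathbf h+\mathbf e_j)}{q(\mathbf h)} .
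$$

Thus $\pi(j\mid\mathbf h)$ is the probability that one further individual has type $j$, given a sample with type counts $\mathbf h$.

The block-counting jump chain has the following transitions from a state $\mathbf h$ with $N=\|\mathbf h\|\ge2$, see [2] or [4, Appendix A.1].

- A coalescence of type $j$ leads to $\mathbf h-\mathbf e_j$ and has probability
$$
c_j(\mathbf h)=\frac{h_j(h_j-1)}{N(N-1+\theta)}\,\frac{1}{\pi(j\mid \mathbf h-\mathbf e_j)} .\tag{2.1}
$$
- A mutation from type $i$ to type $j$ (forwards in time) leads to $\mathbf h-\mathbf e_j+\mathbf e_i$ and has probability
$$
m_{ij}(\mathbf h)=\frac{\theta P_{ij}h_j}{N(N-1+\theta)}\,\frac{\pi(i\mid \mathbf h-\mathbf e_j)}{\pi(j\mid \mathbf h-\mathbf e_j)} .\tag{2.2}
$$

Both probabilities are zero if $h_j=0$, and the chain stops when one lineage remains. As in the generator of [4], the mutations with $i=j$ count as $d$ distinct transitions, although they leave the state unchanged. We have

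$$
\sum_j c_j(\mathbf h)+\sum_{i,j}m_{ij}(\mathbf h)=1,\qquad \sum_j\pi(j\mid\mathbf h)=1 .\tag{2.3}
$$

The appendix recalls why the chain is well defined, that is, why $q>0$ and (2.3) holds.

Let $\mathbf H^{(n)}$ be this chain started from $n\mathbf y_0^{(n)}\in\mathbb N^d\setminus\{\mathbf 0\}$. Let $M^{(n)}_{ij}(k)$ be the number of mutations from $i$ to $j$ among its first $k$ transitions. The scaled processes are

$$
\tilde{\mathbf Y}^{(n)}(s)=\tfrac1n\mathbf H^{(n)}(\lfloor sn\rfloor),\qquad \tilde{\mathbf M}^{(n)}(s)=\mathbf M^{(n)}(\lfloor sn\rfloor).
$$

**Theorem 2.1.** *Suppose that $\mathbf y_0^{(n)}\to\mathbf y_0\in(0,\infty)^d$ or, more generally, that*

$$
\mathbf y_0^{(n)}\to\mathbf y_0\in[0,\infty)^d\quad\text{and}\quad \min_j\, n y^{(n)}_{0,j}\to\infty .\tag{2.4}
$$

*Let $0\le t<\|\mathbf y_0\|$. Then $(\tilde{\mathbf Y}^{(n)},\tilde{\mathbf M}^{(n)})$ converges weakly to $(\mathbf Y,\mathbf M)$ in the Skorokhod space $D_{[0,\infty)^d\times\mathbb N^{d^2}}[0,t]$. Here*

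$$
\mathbf Y(s)=\frac{\mathbf y_0}{\|\mathbf y_0\|}\,(\|\mathbf y_0\|-s),
$$

*and the entries $M_{ij}$ of $\mathbf M$ are independent Poisson processes with intensities $\lambda_{ij}(\mathbf Y(s))$, where*

$$
\lambda_{ij}(\mathbf y)=\frac{\theta P_{ij}\,y_i}{\|\mathbf y\|^2}.
$$

The case $\mathbf y_0\in(0,\infty)^d$ is the theorem of Favero and Hult. They write $\mathbf y_0\in\mathbb R_+^d$, and their proof uses that all coordinates are positive. If zero coordinates are allowed, the conclusion is false without a further hypothesis, see Remark 4.1.

The idea of the proof is as follows. By (2.1) and Cauchy–Schwarz, the product $c_j(\mathbf h)\pi(j\mid\mathbf h)$ is at least $(h_j/N)^2$, up to a small error. Each of the two factors has sum at most one over $j$, and this forces both to be close to $h_j/N$. A typical step therefore removes an almost uniformly chosen lineage, so the type frequencies stay nearly constant. By (2.2), the mutation probabilities are then nearly deterministic and of order $1/n$, which produces the Poisson limit.

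## 3 Handling the unknown transition probabilities: a uniform estimate

**Lemma 3.1.** *Let $\mathbf h\in\mathbb N^d$ with $N=\|\mathbf h\|\ge2$, and put $\mathbf x=\mathbf h/N$ and $\varepsilon=(d+\theta)/(N+\theta)$. Then*

$$
\sum_{i,j}m_{ij}(\mathbf h)\le2\varepsilon\tag{3.1}
$$

*and, for every $j$,*

$$
\Big|\sqrt{c_j(\mathbf h)}-\sqrt{x_j}\Big|\le3\sqrt\varepsilon,\qquad
\Big|\sqrt{\pi(j\mid\mathbf h)}-\sqrt{x_j}\Big|\le3\sqrt\varepsilon .\tag{3.2}
$$

*Proof.* Omit the argument $\mathbf h$, and set

$$
\pi_j=\pi(j\mid\mathbf h),\qquad g_j=\sqrt{c_j\pi_j},\qquad b_j=\frac{h_j-1}{N+\theta}.
$$

If $h_j\ge1$, the Cauchy–Schwarz inequality gives $q(\mathbf h)^2\le q(\mathbf h-\mathbf e_j)\,q(\mathbf h+\mathbf e_j)$, that is, $\pi(j\mid\mathbf h-\mathbf e_j)\le\pi_j$. Hence, by (2.1),

$$
g_j\ge\sqrt{\frac{h_j(h_j-1)}{N(N-1+\theta)}}\ge b_j .
$$

If $h_j=0$, then $g_j\ge b_j$ holds because $b_j<0$.

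Since $\sum_j b_j=1-\varepsilon$, expanding the squares and using (2.3) gives the identity

$$
\sum_{i,j}m_{ij}+\sum_j\big(\sqrt{c_j}-\sqrt{\pi_j}\big)^2+2\sum_j(g_j-b_j)=2\varepsilon .
$$

Every term on the left is nonnegative. This proves (3.1), and it also shows that $|\sqrt{c_j}-\sqrt{\pi_j}|\le\sqrt{2\varepsilon}$ and $g_j\in[b_j,b_j+\varepsilon]$.

The numbers $x_j-b_j$ are nonnegative and sum to $\varepsilon$, so $x_j\in[b_j,b_j+\varepsilon]$ too. Thus $|\sqrt{g_j}-\sqrt{x_j}|\le\sqrt{|g_j-x_j|}\le\sqrt\varepsilon$. Since $\sqrt{g_j}$ lies between $\sqrt{c_j}$ and $\sqrt{\pi_j}$, and $1+\sqrt2<3$, (3.2) follows. ∎

**Corollary 3.2.** *If $\mathbf h^{(n)}/n\to\mathbf y\neq\mathbf 0$ and $\min_j h_j^{(n)}\to\infty$, then $n\,m_{ij}(\mathbf h^{(n)})\to\lambda_{ij}(\mathbf y)$ for all $i,j$.*

*Proof.* Write $\mathbf h=\mathbf h^{(n)}$ and $N=\|\mathbf h\|$. Applying (3.2) at $\mathbf h-\mathbf e_j$ gives $\pi(i\mid\mathbf h-\mathbf e_j)\to y_i/\|\mathbf y\|$ and

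$$
\Big|\sqrt{(N-1)\,\pi(j\mid\mathbf h-\mathbf e_j)}-\sqrt{h_j-1}\Big|\le3\sqrt{d+\theta}.
$$

As $h_j\to\infty$, it follows that $N\pi(j\mid\mathbf h-\mathbf e_j)/h_j\to1$. Insert these two limits and $N/n\to\|\mathbf y\|$ into (2.2). ∎

## 4 Convergence proofs

We treat the block counts in Section 4.1 and the mutation counts in Section 4.2, and combine them in Section 4.3. Section 4.4 is needed only when $\mathbf y_0$ has a zero coordinate.

The case $t=0$ is trivial, so fix $0<t<\|\mathbf y_0\|$. Define all processes on one probability space, with $\mathbf M$ independent of the chains. Write $K=\lfloor tn\rfloor$, $\mathbf H=\mathbf H^{(n)}$ and $N_k=\|\mathbf H(k)\|$, and let $\mathcal F_k$ be generated by the first $k$ transitions. With $\delta=(\|\mathbf y_0\|-t)/2$, for all large $n$ we have

$$
N_k=N_0-k+\|\mathbf M^{(n)}(k)\|\ge\delta n,\qquad 0\le k\le K .\tag{4.1}
$$

Hence Lemma 3.1 applies with $\varepsilon=O(1/n)$ at every state visited up to step $K$. All $O(\cdot)$ bounds below have deterministic constants that do not depend on $n$ or $k$.

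### 4.1 Convergence of the block counts

By (3.1), each step is a mutation with conditional probability $O(1/n)$, so $\mathbb E\|\mathbf M^{(n)}(K)\|=O(1)$. By (4.1), it follows that

$$
\sup_{s\le t}\Big|\tfrac1nN_{\lfloor sn\rfloor}-(\|\mathbf y_0\|-s)\Big|\to0\quad\text{in probability}.\tag{4.2}
$$

Consider the frequencies $\mathbf X(k)=\mathbf H(k)/N_k$. A coalescence of type $j$ changes them by $(\mathbf X(k)-\mathbf e_j)/(N_k-1)$, and a mutation changes them by $O(1/n)$. Since $\sum_jX_j(k)(\mathbf X(k)-\mathbf e_j)=\mathbf 0$, we get

$$
\mathbb E[\mathbf X(k+1)-\mathbf X(k)\mid\mathcal F_k]
=\sum_j\big(c_j(\mathbf H(k))-X_j(k)\big)\frac{\mathbf X(k)-\mathbf e_j}{N_k-1}+O(n^{-2}).
$$

By (3.2), $|c_j(\mathbf H(k))-X_j(k)|\le6\sqrt\varepsilon$, so this drift is $O(n^{-3/2})$. Therefore

$$
\mathbf X(k)=\mathbf X(0)+\mathbf R(k)+O(n^{-1/2}),\qquad k\le K,
$$

where $\mathbf R$ is a martingale started at $\mathbf 0$ with increments $O(1/n)$. Doob's inequality gives $\mathbb E\max_{k\le K}\|\mathbf R(k)\|^2=O(1/n)$. Since $\mathbf X(0)\to\mathbf y_0/\|\mathbf y_0\|$ and $\mathbf H(k)=N_k\mathbf X(k)$, we conclude from (4.2) that

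$$
\sup_{s\le t}\big\|\tilde{\mathbf Y}^{(n)}(s)-\mathbf Y(s)\big\|\to0\quad\text{in probability}.\tag{4.3}
$$

### 4.2 Convergence of the mutation counts

For each $s\in[0,t]$,

$$
\min_jH_j(\lfloor sn\rfloor)\to\infty\quad\text{in probability}.\tag{4.4}
$$

If $\mathbf y_0\in(0,\infty)^d$, this is immediate from (4.3). The remaining case is proved in Section 4.4.

By (4.3), (4.4) and Corollary 3.2, applied along almost surely convergent subsequences, $n\,m_{ij}(\mathbf H(\lfloor sn\rfloor))\to\lambda_{ij}(\mathbf Y(s))$ in probability. These variables are uniformly bounded by (3.1), so bounded convergence gives

$$
\alpha_n:=\sum_{i,j}\int_0^t\mathbb E\,\big|n\,m_{ij}(\mathbf H(\lfloor sn\rfloor))-\lambda_{ij}(\mathbf Y(s))\big|\,ds\to0 .
$$

For $0\le k<K$, we compare the increments

$$
\mathbf D_k=\mathbf M^{(n)}(k+1)-\mathbf M^{(n)}(k),\qquad
\mathbf G_k=\mathbf M\big(\tfrac{k+1}n\big)-\mathbf M\big(\tfrac kn\big).
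$$

Given $\mathcal F_k$, the matrix $\mathbf D_k$ equals $\mathbf e_{ij}$ with probability $m_{ij}(\mathbf H(k))$, and is zero with the remaining probability. The entries of $\mathbf G_k$ are independent Poisson variables with means

$$
\ell_{ij}(k)=\int_{k/n}^{(k+1)/n}\lambda_{ij}(\mathbf Y(s))\,ds=O(1/n).
$$

Thus $\mathbb P(\mathbf G_k=\mathbf e_{ij})=\ell_{ij}(k)+O(n^{-2})$ and $\mathbb P(\|\mathbf G_k\|\ge2)=O(n^{-2})$. The total variation distance $\tau_k$ between the conditional law of $\mathbf D_k$ and the law of $\mathbf G_k$ therefore satisfies

$$
\tau_k\le\sum_{i,j}\big|m_{ij}(\mathbf H(k))-\ell_{ij}(k)\big|+O(n^{-2}).
$$

Summing over $k$ gives $\sum_{k<K}\mathbb E\tau_k\le\alpha_n+O(1/n)$.

Now replace the increments one at a time, as in Lindeberg's method. For a function $f$ with values in $[0,1]$, put

$$
u_k=\mathbb E f(\mathbf D_0,\dots,\mathbf D_{k-1},\mathbf G_k,\dots,\mathbf G_{K-1}),\qquad 0\le k\le K.
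$$

Conditioning on $\mathcal F_k$ and $\mathbf G_{k+1},\dots,\mathbf G_{K-1}$ fixes all the arguments that $u_k$ and $u_{k+1}$ share. By independence, the remaining arguments $\mathbf G_k$ and $\mathbf D_k$ then have the two laws just compared. Hence $|u_{k+1}-u_k|\le\mathbb E\tau_k$, and so $|u_K-u_0|\le\alpha_n+O(1/n)$, uniformly in $f$.

The increments determine the paths. Writing $\hat{\mathbf M}^{(n)}(s)=\mathbf M(\lfloor sn\rfloor/n)$, we have shown that the laws of the paths on $[0,t]$ satisfy

$$
d_{\mathrm{TV}}\big(\tilde{\mathbf M}^{(n)},\hat{\mathbf M}^{(n)}\big)\to0 .\tag{4.5}
$$

### 4.3 Weak convergence

Almost surely, $\mathbf M$ has finitely many jump times in $[0,t]$, and all lie in $(0,t)$. For large $n$, let $\sigma_n$ be the increasing bijection of $[0,t]$ that fixes the endpoints, sends each jump time $T$ to $\lceil Tn\rceil/n$, and is linear in between. Then $\hat{\mathbf M}^{(n)}\circ\sigma_n=\mathbf M$ and $\sup_s|\sigma_n(s)-s|\le1/n$. Since $\mathbf Y$ is Lipschitz, $(\mathbf Y,\hat{\mathbf M}^{(n)})\to(\mathbf Y,\mathbf M)$ almost surely in the Skorokhod metric.

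Let $\varphi$ be bounded and Lipschitz for this metric, which is dominated by the uniform metric. Using in turn (4.3), (4.5) and the previous paragraph, we obtain

$$
\mathbb E\,\varphi(\tilde{\mathbf Y}^{(n)},\tilde{\mathbf M}^{(n)})
=\mathbb E\,\varphi(\mathbf Y,\tilde{\mathbf M}^{(n)})+o(1)
=\mathbb E\,\varphi(\mathbf Y,\hat{\mathbf M}^{(n)})+o(1)
=\mathbb E\,\varphi(\mathbf Y,\mathbf M)+o(1).
$$

By the portmanteau theorem, this is the claimed weak convergence. The proof for $\mathbf y_0\in(0,\infty)^d$ is complete. ∎

### 4.4 Types of vanishing frequency

To cover all initial conditions in (2.4), it remains to prove (4.4). Fix $j$ and let $V_k=1/(H_j(k)+1)$. This variable increases only when $H_j$ drops from some value $r\ge1$ to $r-1$, and it then increases by $V_k/r$. By Lemma 3.1, such a step has conditional probability at most

$$
\big(\sqrt{r/N_k}+3\sqrt\varepsilon\big)^2+2\varepsilon\le Cr/n
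$$

for a constant $C$. Hence $\mathbb E[V_{k+1}\mid\mathcal F_k]\le(1+C/n)V_k$, and $\mathbb EV_k\le e^{Ct}V_0$ for $k\le K$. Since $V_0\to0$ by (2.4), this proves (4.4) and completes the proof of Theorem 2.1. ∎

**Remark 4.1.** The second condition in (2.4) cannot be omitted. Suppose that $H^{(n)}_j(0)\le L$ along a subsequence, so that $y_{0,j}=0$, and suppose that $\sum_iy_{0,i}P_{ij}>0$. Counting the lineages of type $j$ gives

$$
\sum_i\big(\tilde M^{(n)}_{ij}(t)-\tilde M^{(n)}_{ji}(t)\big)\le L
$$

along that subsequence. For $t>0$, the same sum formed from $\mathbf M(t)$ is Poisson with positive mean, because every $M_{ji}$ vanishes. It exceeds $L$ with positive probability, so weak convergence fails.

By irreducibility, every nonzero $\mathbf y_0$ with a zero coordinate has an index $j$ with $y_{0,j}=0$ and $\sum_iy_{0,i}P_{ij}>0$. If all entries of $P$ are positive and $t>0$, the argument shows that the condition is necessary. For the ancestry of types with bounded counts, see [8, 12].

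## A Appendix: backwards transition probabilities

We recall the standard verification that (2.1) and (2.2) define a Markov chain. The Wright–Fisher diffusion has generator

$$
\mathcal L=\frac12\sum_{i,j}w_i(\delta_{ij}-w_j)\,\partial_i\partial_j+\frac\theta2\sum_j\Big(\sum_iw_iP_{ij}-w_j\Big)\partial_j .
$$

Stationarity gives $\mathbb E[\mathcal Lf(\mathbf W)]=0$ for $f(\mathbf w)=\prod_iw_i^{h_i}$. With $N=\|\mathbf h\|$, and terms with $h_j=0$ omitted, this reads

$$
N(N-1+\theta)\,q(\mathbf h)=\sum_jh_j(h_j-1)\,q(\mathbf h-\mathbf e_j)+\theta\sum_{i,j}P_{ij}h_j\,q(\mathbf h-\mathbf e_j+\mathbf e_i).\tag{A.1}
$$

Since $(\sum_iW_i)^N=1$, some configuration of size $N$ has $q>0$. By (A.1), positivity is preserved when one individual changes from type $i$ to a type $j$ with $P_{ij}>0$. Irreducibility then gives $q>0$ everywhere. Dividing (A.1) by its left side gives the first identity in (2.3). The second follows from $\sum_jW_j=1$.
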